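# Energy-variational solutions for a viscoelastoplastic fluid from a single ODE approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eiter, Hopf and Lasarzik proved global existence of energy-variational solutions for a viscoelastoplastic fluid without stress diffusion. Their proof passes through the solution theory of the diffusive model and involves three successive limits. We give a direct proof with one approximating sequence. It solves an ordinary differential equation in a Hilbert space, and its relative energy inequality follows by testing that equation once. No stress diffusion, strong compactness of the stress, or min–max argument is used. A final section gives short proofs of their two theorems for the diffusive model: weak–strong stability and local existence of strong solutions.

## 1. The theorem

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain, and let $T\in(0,\infty]$, $\mu>0$, $\eta\ge0$. Write $Dv$ and $Wv$ for the symmetric and skew parts of $\nabla v$, and $[S,W]=SW-WS$. The system is
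$$
\begin{aligned}
&\partial_tv+v\cdot\nabla v-\operatorname{div}(\eta S+2\mu Dv)+\nabla\pi=f,\qquad \operatorname{div}v=0,\\
&\partial_tS+v\cdot\nabla S+[S,Wv]+\partial P(S)-\gamma\Delta S\ni\eta Dv,
\end{aligned}
$$
with $v=0$ and $\gamma\,\partial_nS=0$ on $\partial\Omega$. **Until Section 4 we take $\gamma=0$.**

**Spaces and data.** Let $L^2_\sigma$ and $V$ be the closures in $L^2$ and $H^1$ of the solenoidal test fields $C^\infty_{c,\sigma}(\Omega)$. Let $L^2_\delta$ be the space of symmetric trace-free $L^2$ matrix fields, and put $\mathcal H=L^2_\sigma\times L^2_\delta$.

We write $(\cdot,\cdot)$ for the integral over $\Omega$ of the Euclidean product, $\|\cdot\|_p$ for the $L^p$ norm, and $\|\cdot\|=\|\cdot\|_2$. The norm of $V$ is $\|\nabla\cdot\|$. The symbol $L^pE$ means $L^p_{\rm loc}([0,T);E)$, and likewise for Sobolev spaces in time. Bounds and limits in these spaces are understood on each compact time interval.

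As in [EHL], the only assumptions are:

- $P:L^2_\delta\to[0,\infty]$ is convex and lower semicontinuous, with $P(0)=0$;
- $U_0=(v_0,S_0)\in\mathcal H$ and $f\in L^2H^{-1}$.

**Operators.** For $a\in V$ and pairs $U=(v,S)$, $X=(w,\sigma)$, put $F=(f,0)$ and
$$
\begin{aligned}
B(a)U&=\big(a\cdot\nabla v,\ a\cdot\nabla S+[S,Wa]\big),\\
\langle\mathcal LU,X\rangle&=\mu(\nabla v,\nabla w)+\eta(S,Dw)-\eta(Dv,\sigma),\\
\mathcal A(U)&=U'+B(v)U+\mathcal LU-F .
\end{aligned}
$$
For skew $W$, the map $S\mapsto[S,W]$ is a skew map of the symmetric trace-free matrices into themselves. Hence, for pairs of class $H^1$,
$$
(B(a)U,X)=-(B(a)X,U).\tag{1}
$$
We also have $\langle\mathcal LX,X\rangle=\mu\|\nabla w\|^2$, and $\|Ww\|^2=\frac12\|\nabla w\|^2$ for $w\in V$.

**Test pairs.** A test pair is $\tilde U=(u,Z)$ with
$$
u\in Y^s:=H^1V^*\cap L^2V\cap L^sL^r,\qquad Z\in W^{1,1}L^2_\delta\cap L^2(W^{1,3}\cap L^\infty),
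$$
where $2<s<\infty$ and $2/s+3/r=1$. Recall that $H^1V^*\cap L^2V$ embeds in $C([0,t];L^2_\sigma)$ for $t<T$ [T, Ch. III, Lemma 1.2]. The Hölder and Sobolev inequalities give
$$
\big\||a|\,|u|\big\|_{L^2L^2}\le C\|a\|_{L^\infty L^2}^{1-3/r}\|a\|_{L^2H^1}^{3/r}\|u\|_{L^sL^r}.\tag{2}
$$
In particular, $\mathcal A(\tilde U)\in L^2V^*\times L^1L^2$.

**The relative energy inequality.** Let $U=(v,S)\in L^\infty\mathcal H$ with $v\in L^2V$. Given a test pair, a time $t$ and a function $0\le K\in L^1_{\rm loc}[0,T)$, set
$$
X=(w,\sigma)=U-\tilde U,\qquad e(\tau)=\exp\int_\tau^tK,
$$
$$
\mathcal W(X)=\mu\|\nabla w\|^2+(B(w)\tilde U,X)+\tfrac K2\|X\|^2 .
$$
The inequality is
$$
\tfrac12\|X(t)\|^2+\int_0^te\,\Big[\mathcal W(X)+\langle\mathcal A(\tilde U),X\rangle+P(S)-P(Z)\Big]\,d\tau
\le\tfrac12e(0)\,\|U_0-\tilde U(0)\|^2 .\tag{EV}
$$
Since
$$
(B(w)\tilde U,X)=-(w\cdot\nabla w,u)+(w\cdot\nabla Z,\sigma)-([\sigma,Ww],Z),
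$$
this is exactly the inequality of [EHL, Definition 4.1]. There $U$ is called an *energy-variational solution of type $\mathcal K$* if (EV) holds with $K=\mathcal K(\tilde U)$ for a.e. $t$, for every test pair that makes $K$ locally integrable.

The weak momentum equation is the statement that $\Lambda(u)=0$ for all $u\in C^\infty_{c,\sigma}(\Omega\times[0,T))$, where
$$
\Lambda(u)=\int_0^T\Big[-(v,u')+(v\cdot\nabla v,u)+\mu(\nabla v,\nabla u)+\eta(S,Du)-\langle f,u\rangle\Big]d\tau-(v_0,u(0)).
$$

**Theorem 1.**

**(a)** There exist $U=(v,S)\in L^\infty\mathcal H$, with $v\in L^2V$ and $P(S)\in L^1_{\rm loc}[0,T)$, and a null set $N\subset(0,T)$, such that (EV) holds for all $t\notin N$, all test pairs, and all locally integrable
$$K\ge\mu^{-1}\|Z\|_\infty^2 .$$

**(b)** Suppose $U\in L^\infty\mathcal H$, with $v\in L^2V$, satisfies (EV) with $K=0$ for each test pair $(u,0)$ and a.e. $t$. Then $U$ satisfies the weak momentum equation.

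Take $K=C(\|Z\|_\infty^2+\|\nabla Z\|_3^2)$ with any $C\ge1/\mu$. Part (a) gives an energy-variational solution of this type, and part (b) applies to every such solution. These are the two assertions of [EHL, Theorem 4.2].

## 2. Previous proofs and what is new

**The original proof.** Eiter, Hopf and Mielke [EHM] construct generalized solutions for $\gamma>0$. They first pass to the limit in a Galerkin scheme, using strong compactness of both velocity and stress. They then remove a regularization of $P$ and obtain an evolutionary variational inequality.

In [EHL], that inequality is extended to more test functions and strengthened by a terminal term (Lemma A.1). It is then converted into a relative energy inequality (Proposition 3.6), in which one finally lets $\gamma\to0$.

**Later work.** Agosti, Lasarzik and Rocca [ALR], and Eiter, Lasarzik and Śliwiński [ELS], prove abstract existence theorems for a finer solution concept with an auxiliary energy variable. These theorems are stated for single-valued operators, and their proofs solve a min–max problem at each time step. Eiter [E] applies such a scheme, also at $\gamma=0$, to a related slightly compressible model.

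Cheng, Lasarzik and Thomas [CLT1, CLT2] treat a two-phase extension of the present model, again through $\gamma>0$. A weight of the form $C\|Z\|_\infty^2$ already appears in [CLT2], for $C^2$ domains and integral potentials.

**What is new.** The contribution is a direct proof of Theorem 1. We discretize only the velocity, using compactly supported fields, and mollify the transport of the stress on a scale smaller than their distance to the boundary. This has three effects.

1. The approximate problem is an ODE, solved by Picard's theorem.
2. The stress ranges over all of $L^2_\delta$, so every test stress $Z$ is admissible as it stands. No approximation of $Z$ compatible with $P$ and with the $L^\infty$ norm is needed.
3. The Jaumann commutator is unchanged. Testing the ODE gives (EV) with a single transport error, which tends to zero strongly.

The whole theory for $\gamma>0$ is thereby removed from the proof. The only strong compactness argument left is Hopf's, for the velocity. For comparison, the case $\eta=0$, $S_0=0$ of the theorem already contains the Leray–Hopf existence theorem.

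**Credit.** The velocity scheme and its compactness are from [H]. The symmetric placement of mollifiers is the classical device used in [MB, Ch. 3]. Solutions defined by a relative energy inequality go back to Lions [L]. The Moreau envelope is used as in [EHM]. The nonnegative quadratic form in Step 3 and the scaling in Step 5 are ideas from [EHL]. No result of these papers is assumed below.

## 3. Proof of Theorem 1

### Step 1. The ODE

Choose $L^2$-orthonormal fields $\varphi_1,\varphi_2,\ldots\in C^\infty_{c,\sigma}(\Omega)$ whose span is dense in $V$. Let $\Pi_n$ be the $L^2$ projection onto $V_n=\operatorname{span}(\varphi_1,\dots,\varphi_n)$. Choose $\varepsilon_n\to0$ with
$$
0<\varepsilon_n<\operatorname{dist}(\operatorname{supp}\varphi_j,\partial\Omega)\qquad(j\le n).
$$

Let $J_n$ extend a function by zero, convolve it with a standard even mollifier of radius $\varepsilon_n$, and restrict it to $\Omega$. Then $J_n$ is self-adjoint on $L^2$ and bounded from $L^2$ to $H^1$. On $L^2$ and $L^3$ it is a contraction and converges strongly to the identity. For $a\in V_n$ define
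$$
B_n(a)U=\big(a\cdot\nabla v,\ J_n(a\cdot\nabla J_nS)+[S,Wa]\big).
$$
Self-adjointness of $J_n$ gives $(B_n(a)U,U)=0$.

Let
$$P_n(S)=\inf_{\Sigma\in L^2_\delta}\big\{P(\Sigma)+\tfrac n2\|S-\Sigma\|^2\big\}$$
be the Moreau envelope. It is convex, has a Lipschitz gradient $P_n'$, and satisfies $0\le P_n\uparrow P$ [B, Propositions 2.6 and 2.11]. Hence
$$
(P_n'(S),S-Z)\ge P_n(S)-P_n(Z)\ge P_k(S)-P(Z)\qquad(k\le n).\tag{3}
$$

We seek $U_n=(v_n,S_n)$ with values in $\mathcal H_n=V_n\times L^2_\delta$ such that $U_n(0)=(\Pi_nv_0,S_0)$ and
$$
\langle U_n'+B_n(v_n)U_n+\mathcal LU_n-F,\Psi\rangle+(P_n'(S_n),\Sigma)=0
\quad\text{for all }\Psi=(\psi,\Sigma)\in\mathcal H_n.\tag{4}
$$
All norms on $V_n$ are equivalent. Thus (4) is an ODE in the Hilbert space $\mathcal H_n$, with a vector field that is Lipschitz on bounded sets and a locally integrable forcing. Picard's theorem gives a local absolutely continuous solution. Taking $\Psi=U_n$ and using (3) with $Z=0$, we get
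$$
\frac d{dt}\|U_n\|^2+\mu\|\nabla v_n\|^2\le\mu^{-1}\|f\|_{V^*}^2 .
$$
So $U_n$ exists on $[0,T)$. Along a subsequence, fixed from now on,
$$
U_n\overset*\rightharpoonup U\ \text{ in }L^\infty\mathcal H,\qquad v_n\rightharpoonup v\ \text{ in }L^2V.\tag{5}
$$

### Step 2. Two consequences of compactness

Taking $\Psi=(\varphi_j,0)$ in (4) shows that, for fixed $j$, the functions $(v_n,\varphi_j)$ are bounded in $H^1_{\rm loc}[0,T)$. Hence $\Pi_mv_n\to\Pi_mv$ in $L^2L^2$ for each $m$. Since $V\subset L^2_\sigma$ is compact, $\|I-\Pi_m\|_{V\to L^2}\to0$. Therefore $v_n\to v$ in $L^2L^2$. It follows that
$$
g_n\to g\ \text{ in }L^2L^3\quad\Longrightarrow\quad v_ng_n\to vg\ \text{ in }L^1L^2.\tag{6}
$$
Indeed, $v_n$ is bounded in $L^2L^6$. Up to an arbitrarily small error we may therefore replace $g_n$ and $g$ by one bounded function, for which the claim is clear.

Next, let $T_k\uparrow T$ with $T_k<T$. By Mazur's lemma, some convex combination of $\{U_n:n\ge k\}$ lies within $2^{-k}$ of $U$ in $L^2(0,T_k;\mathcal H)$. These combinations converge to $U(t)$ for all $t$ outside a null set $N$. By convexity of the norm,
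$$
\|U(t)-h\|\le\limsup_{n\to\infty}\|U_n(t)-h\|\qquad(t\notin N,\ h\in\mathcal H).\tag{7}
$$

### Step 3. Testing the ODE and passing to the limit

Fix $t\notin N$, a test pair $\tilde U=(u,Z)$ with $\int_0^tP(Z)<\infty$, and $K$ as in (a). Assume for now that $u\in C^1([0,t];V_m)$ for some $m$.

For $n\ge m$, the difference $X_n=(w_n,\sigma_n)=U_n-\tilde U$ is absolutely continuous with values in $\mathcal H_n$. By the choice of $\varepsilon_n$, we have $\nabla J_nZ=J_n\nabla Z$ on the support of $v_n$. Consequently
$$
B_n(v_n)U_n=B_n(v_n)X_n+B(w_n)\tilde U+B(u)\tilde U+(0,\rho_n),
$$
where
$$
\rho_n=J_n(v_n\cdot J_n\nabla Z)-v_n\cdot\nabla Z .
$$
By (6) and the properties of $J_n$, both terms of $\rho_n$ tend to $v\cdot\nabla Z$ in $L^1L^2$. Thus $\rho_n\to0$ in $L^1L^2$.

Take $\Psi=X_n$ in (4), and use $(B_n(v_n)X_n,X_n)=0$ and (3). For $n\ge\max(m,k)$ this gives
$$
\tfrac12\tfrac d{d\tau}\|X_n\|^2+\mu\|\nabla w_n\|^2+(B(w_n)\tilde U,X_n)+\langle\mathcal A(\tilde U),X_n\rangle+(\rho_n,\sigma_n)+P_k(S_n)-P(Z)\le0 .
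$$
Multiply by $e$ and integrate, using $e'=-Ke$ and $e(t)=1$:
$$
\begin{aligned}
\tfrac12\|X_n(t)\|^2+\int_0^te\,\Big[\mathcal W(X_n)+\langle\mathcal A(\tilde U),X_n\rangle&+(\rho_n,\sigma_n)+P_k(S_n)-P(Z)\Big]d\tau\\
&\le\tfrac12e(0)\|X_n(0)\|^2 .
\end{aligned}\tag{8}
$$

Split $\mathcal W(X)=(w\cdot\nabla\tilde U,X)+Q(X)$, where
$$
Q(X)=\mu\|\nabla w\|^2+([Z,Ww],\sigma)+\tfrac K2\|X\|^2 .
$$
The quadratic form $Q$ is nonnegative, and hence convex, because
$$
|([Z,Ww],\sigma)|\le\sqrt2\,\|Z\|_\infty\|\nabla w\|\,\|\sigma\|
\le\mu\|\nabla w\|^2+\frac{\|Z\|_\infty^2}{2\mu}\|\sigma\|^2 .
$$

Now let $n\to\infty$ in (8), with $k$ fixed.

- The integral containing $\mathcal A(\tilde U)$ converges by (5). The one containing $\rho_n$ tends to zero.
- Since $\nabla\tilde U\in L^2L^3$, (6) gives $w_n\cdot\nabla\tilde U\to w\cdot\nabla\tilde U$ in $L^1L^2$. By (5), the integral of $e\,(w_n\cdot\nabla\tilde U,X_n)$ converges to that of $e\,(w\cdot\nabla\tilde U,X)$.
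- By convexity,
$$Q(X_n)+P_k(S_n)\ge Q(X)+P_k(S)+\langle Q'(X),U_n-U\rangle+(P_k'(S),S_n-S).$$
The weighted integrals of the last two terms tend to zero by (5). Indeed, the coefficients of $\nabla(v_n-v)$ are bounded by $C(|\nabla w|+|Z||\sigma|)\in L^2L^2$. Those of $U_n-U$ are bounded by $C(|Z||\nabla w|+K|X|+|P_k'(S)|)\in L^1L^2$.

Take the upper limit in (8), using (7) with $h=\tilde U(t)$ and $U_n(0)\to U_0$. We obtain (EV) with $P_k(S)$ in place of $P(S)$. Monotone convergence in $k$ gives (EV).

The choice $\tilde U=0$, $K=0$ shows that $P(S)$ is locally integrable. So (EV) also holds, trivially, when $\int_0^tP(Z)=\infty$.

### Step 4. General test velocities

Fix $Z$, $K$ and $t$ as in Step 3. The two convective velocity terms in (EV) add up to
$$
(w\cdot\nabla u,w)+(u\cdot\nabla u,w)=(v\cdot\nabla u,v-u)=-(v\cdot\nabla v,u).\tag{9}
$$
By (2), their weighted integral is continuous in $u\in L^sL^r$. All other terms are continuous in $u\in H^1V^*\cap L^2V$, by Hölder's inequality and the embedding into $C([0,t];L^2_\sigma)$. So (EV) is preserved under convergence of $u$ in any of the spaces $Y^s$ on $(0,t)$.

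A function in $C^1([0,t];V)$ is the limit in that space of its $V$-orthogonal projections onto $V_m$. Since $V\subset L^6$, the convergence also holds in $Y^4$. Thus (EV) holds for all $u\in C^1([0,t];V)$.

Finally, reflection at the endpoints and mollification in time approximate any $u\in Y^s$, in the norm of $Y^s$, by functions in $C^1([0,t];V)$. This proves (a).

### Step 5. The momentum equation

Let $U$ be as in (b), let $u\in C^\infty_{c,\sigma}(\Omega\times[0,T))$, and take $t$ beyond the time support of $u$. Expand (EV) with $Z=0$ and $K=0$, using (9) and $\int_0^t(u',u)=-\frac12\|u(0)\|^2$. The terms nonlinear in $u$ cancel, leaving
$$
\tfrac12\|U(t)\|^2-\tfrac12\|U_0\|^2+\int_0^t\big[\mu\|\nabla v\|^2+P(S)-\langle f,v\rangle\big]d\tau\le\Lambda(u).
$$
For a.e. such $t$, this holds simultaneously for all multiples $ju$, $j\in\mathbb Z$. Hence $j\Lambda(u)$ is bounded below, and $\Lambda(u)=0$. This proves (b). ∎

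## 4. Supplement: the theorems with stress diffusion

The proof of Theorem 1 is complete. We now prove the other two principal results of [EHL], which concern $\gamma>0$. Put
$$H^1_\delta=H^1\cap L^2_\delta,\qquad \mathcal V=V\times H^1_\delta,\qquad b(a)S=a\cdot\nabla S+[S,Wa].$$
For $2<q<\infty$ and $2/q+3/p=1$, let $\mathcal Z^q=H^1(H^1_\delta)^*\cap L^2H^1_\delta\cap L^qL^p$.

A *generalized solution* is a pair $U=(v,S)\in L^\infty\mathcal H\cap L^2\mathcal V$ that satisfies the weak momentum equation and, for a.e. $t$,
$$
\tfrac12\|v(t)\|^2+\int_0^t\big[\mu\|\nabla v\|^2+\eta(S,Dv)-\langle f,v\rangle\big]\le\tfrac12\|v_0\|^2,\tag{10}
$$
$$
\begin{aligned}
\tfrac12\|\sigma(t)\|^2+\int_0^t\big[\langle Z'-\eta Dv,\sigma\rangle+\gamma(\nabla S,\nabla\sigma)&-(b(v)S,Z)+P(S)-P(Z)\big]\\
&\le\tfrac12\|S_0-Z(0)\|^2 .
\end{aligned}\tag{11}
$$
Here $Z\in\bigcup_q\mathcal Z^q$ is arbitrary and $\sigma=S-Z$.

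A *strong solution* with datum $\tilde U_0=(u_0,Z_0)$ is a pair $\tilde U=(u,Z)\in L^\infty\mathcal H\cap L^2\mathcal V$ with $u\in L^sL^r$, $Z\in\mathcal Z^q$ and $Z(0)=Z_0$. It must satisfy the weak momentum equation with datum $u_0$ and, at a.e. time,
$$
\langle Z'+b(u)Z-\eta Du,\Sigma-Z\rangle+\gamma(\nabla Z,\nabla(\Sigma-Z))+P(\Sigma)-P(Z)\ge0
\quad\text{for all }\Sigma\in H^1_\delta.\tag{12}
$$

### Weak–strong stability

As in [EHL], the method here is the classical one of Prodi and Serrin [S]. Identity (1) shortens the computation.

**Theorem 2** ([EHL, Theorem 3.5]). Let $U$ be a generalized solution and $\tilde U$ a strong solution. Put $X=(w,\sigma)=U-\tilde U$ and $\mathcal D=\mu\|\nabla w\|^2+\gamma\|\nabla\sigma\|^2$. There is $C=C(\Omega,p,r,\mu,\gamma)$ such that, with $K=C(\|u\|_r^s+\|Z\|_p^q+\|Z\|_p^2)$,
$$
\|X(t)\|^2+\int_0^te\,\mathcal D\,d\tau\le e(0)\,\|U_0-\tilde U_0\|^2\qquad\text{for a.e. }t.
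$$
In particular, equal data give $U=\tilde U$.

*Proof.* Zero test functions in (11) and (12) show that $P(S)$ and $P(Z)$ are locally integrable. By (2), $u\otimes u\in L^2L^2$. So $u\in Y^s$, and its momentum equation holds in $L^2V^*$. The equation for $v$ gives $v'\in L^1V^*$ and, for a.e. $t$,
$$
(v(t),u(t))-(v_0,u(0))=\int_0^t\big[\langle u',v\rangle-(v\cdot\nabla v,u)-\mu(\nabla v,\nabla u)-\eta(S,Du)+\langle f,u\rangle\big].
$$
This holds first for $u\in C^1([0,t];V)$, and then for $u\in Y^s$ by the time mollification of Step 4.

Subtract this identity from the sum of (10) and (11), and use $\frac12\frac d{dt}\|u\|^2=\langle u',u\rangle$. With $X_0=U_0-\tilde U_0$ we get
$$
\tfrac12\|X(t)\|^2+\int_0^t\big[\langle\tilde U'+\mathcal LU-F,X\rangle+\gamma(\nabla S,\nabla\sigma)-(B(v)U,\tilde U)+P(S)-P(Z)\big]\le\tfrac12\|X_0\|^2 .
$$
The equation for $u$, together with (12) for $\Sigma=S$, gives
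$$
\langle\mathcal A(\tilde U),X\rangle+\gamma(\nabla Z,\nabla\sigma)+P(S)-P(Z)\ge0 .
$$
Subtract this nonnegative quantity from the integrand. By (1), $(B(v)U,\tilde U)+(B(u)\tilde U,X)=(B(w)X,\tilde U)$. Hence
$$
\tfrac12\|X(t)\|^2+\int_0^t\mathcal D\le\tfrac12\|X_0\|^2+\int_0^t(B(w)X,\tilde U).
$$
The Hölder, Sobolev and Young inequalities yield, for $C$ large enough,
$$
\begin{aligned}
|(B(w)X,\tilde U)|&\le c\|u\|_r\|X\|^{1-3/r}\mathcal D^{\frac12+\frac3{2r}}
+c\|Z\|_p\Big(\|X\|^{1-3/p}\mathcal D^{\frac12+\frac3{2p}}+\|X\|\mathcal D^{\frac12}\Big)\\
&\le\tfrac12\mathcal D+\tfrac K2\|X\|^2 .
\end{aligned}
$$
Thus $y(t)=\|X_0\|^2+\int_0^t(K\|X\|^2-\mathcal D)$ satisfies $\|X\|^2\le y$ and $y'+\mathcal D\le Ky$ a.e. Multiply the last inequality by $e$ and integrate. ∎

### Local strong solutions

The proof in [EHL] uses a priori estimates together with Galerkin and Moreau approximations. We use a contraction instead, based on two textbook facts.

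**Subgradient flows** [B, Theorem 3.6]. Let $\Phi:\mathcal H\to[0,\infty]$ be convex and lower semicontinuous, let $\Phi(U_0)<\infty$, and let $g\in L^2(0,T;\mathcal H)$ with $T<\infty$. Then $U'+\partial\Phi(U)\ni g$, $U(0)=U_0$, has a unique solution $U_g\in H^1(0,T;\mathcal H)$, and
$$
\tfrac12\int_0^t\|U_g'\|^2+\Phi(U_g(t))\le\Phi(U_0)+\tfrac12\int_0^t\|g\|^2 .
$$

**Stokes regularity** [CF, Chs. 3–4]. Let $\partial\Omega$ be $C^2$ and $h\in L^2$. If $v\in V$ satisfies $(\nabla v,\nabla\psi)=(h,\psi)$ for all $\psi\in V$, then $\|v\|_{H^2}\le C\|h\|$.

**Theorem 3** ([EHL, Theorem 3.4]). Let $\partial\Omega$ be $C^2$, $f=0$, $U_0\in\mathcal V$ and $P(S_0)<\infty$. For some $T>0$ there is a strong solution with
$$U\in H^1(0,T;\mathcal H)\cap L^\infty(0,T;\mathcal V),\qquad v\in L^2(0,T;H^2),\qquad P(S)\in L^\infty(0,T).$$

The condition $v_0|_{\partial\Omega}=0$ is implicit in [EHL], since the asserted regularity forces it.

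*Proof.* Time norms are now taken over $(0,T)$ with $T\le1$, and constants do not depend on $T$. Let
$$\Phi(U)=\tfrac\mu2\|\nabla v\|^2+\tfrac\gamma2\|\nabla S\|^2+P(S)$$
on $\mathcal V$, and $\Phi=\infty$ elsewhere in $\mathcal H$. This functional is convex and lower semicontinuous. Varying along segments shows that $U_g=(v,S)$ satisfies
$$
(g-U_g',\Psi-U_g)\le\mu(\nabla v,\nabla(\psi-v))+\gamma(\nabla S,\nabla(\Sigma-S))+P(\Sigma)-P(S)\tag{13}
$$
for all $\Psi=(\psi,\Sigma)\in\mathcal V$. Taking $\Sigma=S$ gives a Stokes equation for $v$. So for $g$ in the closed unit ball $\mathcal B$ of $L^2\mathcal H$,
$$
\|U_g\|_{H^1\mathcal H}+\|U_g\|_{L^\infty\mathcal V}+\|v\|_{L^2H^2}+\|P(S)\|_{L^\infty}\le C.\tag{14}
$$

Let $\mathcal N(U)$ be the orthogonal projection onto $\mathcal H$ of $-B(v)U+\eta\,(\operatorname{div}S,\,Dv)$. The Agmon and Gagliardo–Nirenberg inequalities give $\|v\|_\infty+\|\nabla v\|_3\le C\|v\|_{H^1}^{1/2}\|v\|_{H^2}^{1/2}$. Therefore
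$$
\|\mathcal N(U_g)\|\le C(1+\|v\|_\infty+\|\nabla v\|_3)\|U_g\|_{\mathcal V}\le C\big(1+\|v\|_{H^2}^{1/2}\big).
$$
Hence $\|\mathcal N(U_g)\|_{L^2\mathcal H}\le CT^{1/4}$, and $g\mapsto\mathcal N(U_g)$ maps $\mathcal B$ into itself for small $T$.

For $g,h\in\mathcal B$ put $X=(w,\sigma)=U_g-U_h$. Testing each of the two inequalities (13) with the other solution gives $\frac12\frac d{dt}\|X\|^2+\mathcal D\le(g-h,X)$. By the Young and Gronwall inequalities,
$$
\|X\|_{L^\infty\mathcal H}+\|X\|_{L^2\mathcal V}\le C\|g-h\|_{L^2\mathcal V^*}.
$$

In $(\mathcal N(U_g)-\mathcal N(U_h),\Psi)$, with $\Psi\in\mathcal V$, integrate by parts to move all derivatives off $X$. There are no boundary terms, since every product contains a velocity field from $V$. Hölder's inequality with exponents $3,2,6$ and (14) bound the result by $C\|X\|_3\|\Psi\|_{\mathcal V}$. Since $\|X\|_3^2\le C\|X\|\,\|X\|_{\mathcal V}$,
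$$
\|\mathcal N(U_g)-\mathcal N(U_h)\|_{L^2\mathcal V^*}\le C\|X\|_{L^2L^3}\le CT^{1/4}\|g-h\|_{L^2\mathcal V^*}.
$$

The ball $\mathcal B$ is weakly compact in $L^2\mathcal H$, hence closed in $L^2\mathcal V^*$. For small $T$, Banach's theorem gives a fixed point $g=\mathcal N(U_g)$. Then (13) yields the momentum equation and (12). The bound (14) gives the stated regularity, and in particular the integrability conditions with $r=p=6$ and $s=q=4$. ∎

## References

[ALR] A. Agosti, R. Lasarzik, E. Rocca, *Energy-variational solutions for viscoelastic fluid models*, Adv. Nonlinear Anal. 13 (2024), 20240056; arXiv:2310.13601.

[B] H. Brézis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.

[CF] P. Constantin, C. Foias, *Navier–Stokes Equations*, University of Chicago Press, 1988.

[CLT1] F. Cheng, R. Lasarzik, M. Thomas, *Analysis of a Cahn–Hilliard model for viscoelastoplastic two-phase flows*, Nonlinear Anal. Real World Appl. 93, 104652; arXiv:2509.25508.

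[CLT2] F. Cheng, R. Lasarzik, M. Thomas, *Energy-variational solutions for geodynamical two-phase flows: From logarithmic to double-obstacle potentials by variational convergence*, arXiv:2601.08625.

[E] T. Eiter, *Solution concepts for a model of visco-elasto-plasticity with slight compressibility*, arXiv:2512.17464.

[EHL] T. Eiter, K. Hopf, R. Lasarzik, *Weak-strong uniqueness and energy-variational solutions for a class of viscoelastoplastic fluid models*, arXiv:2112.07480.

[EHM] T. Eiter, K. Hopf, A. Mielke, *Leray–Hopf solutions to a viscoelastoplastic fluid model with nonsmooth stress-strain relation*, arXiv:2104.05545.

[ELS] T. Eiter, R. Lasarzik, M. Śliwiński, *Existence and selection of solutions in the energy-variational framework with applications in fluid dynamics*, arXiv:2601.20455.

[H] E. Hopf, *Über die Anfangswertaufgabe für die hydrodynamischen Grundgleichungen*, Math. Nachr. 4 (1951), 213–231.

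[L] P.-L. Lions, *Mathematical Topics in Fluid Mechanics, Vol. 1*, Oxford University Press, 1996.

[MB] A. Majda, A. Bertozzi, *Vorticity and Incompressible Flow*, Cambridge University Press, 2002.

[S] J. Serrin, *The initial value problem for the Navier–Stokes equations*, in: Nonlinear Problems, University of Wisconsin Press, 1963, 69–98.

[T] R. Temam, *Navier–Stokes Equations: Theory and Numerical Analysis*, North-Holland, 1977.
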